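# Dissipative tidal effects in the gravitational-wave phase to next-to-next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tidal dissipation enters the gravitational-wave phase of a non-spinning binary at fourth post-Newtonian (4PN) order, and published waveforms include its first correction, at 5PN order. We calculate the dissipative phase through 7.5PN order, for quasi-circular orbits of initially non-spinning bodies with arbitrary mass ratio. Each body is described by six dissipation coefficients. We derive an energy-balance law from the first law of binary mechanics, obtain the tidal torque and heating rate to relative 3PN order, and include the mass and spin that the bodies accumulate during the inspiral. The heating rate reproduces the known horizon flux of a Schwarzschild black hole through relative 3PN order in the test-mass limit. We also correct the published 5PN phase coefficient, whose magnitude decreases by 23% for equal masses.

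## I. Introduction

The tides raised on a neutron star by its companion carry two kinds of information. The conservative response measures the equation of state and first affects the gravitational-wave phase at 5PN order [1]. The dissipative response measures viscosity and first affects the phase at 4PN order [2], as does horizon absorption by a non-spinning black hole [3].

The conservative phase is known to relative 2.5PN order [4], and the conservative dynamics to relative 3PN order [5,6]. Less is known about dissipation. Hegade, Ripley and Yunes (HRY) [7] computed the relative 1PN correction to the phase and used it to analyze GW170817. Balivada, Hegade and Yunes [8] added spins at the same relative order. For black holes of comparable mass, horizon fluxes have been computed to relative 1PN order without spin [9] and to relative 1.5PN order with spin [10]. Much higher orders are available in the test-mass limit [11]. Dissipation coefficients are now being constrained with data [7,12] and calculated from stellar models [13], so a more accurate phase is needed.

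In this paper we calculate the dissipative phase to relative 3.5PN order. This is next-to-next-to-next-to-leading order together with the following tail term. The result is Eqs. (24)–(27).

We avoid constructing dissipative equations of motion by using three earlier ideas.

1. The first law of binary mechanics [14] relates the orbital evolution to the tidal torque. It has been used for a similar purpose in self-force waveforms [15].
2. PN quantities depend polynomially on the masses, so extreme-mass-ratio data can determine them at all mass ratios [16]. Bini and Damour noticed the low degree of the tidal invariants in the mass fraction [17].
3. The secular change of the masses and spins contributes to the phase, as shown for spinning black holes in [10,18].

The 3PN electric quadrupole that we need is also encoded in the Hamiltonian of [5], which was recently specialized to circular orbits in [6]. We derive it by a different route, in a renormalization scheme suited to absorption, and have not compared the two term by term. What we add is the dissipative sector: the heating rate, the torque and the phase.

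Section II defines the tidal response and derives the balance law. Section III obtains the tidal moments and the torque, and Sec. IV the phase. Section V checks the results and compares them with HRY. Section VI concludes. We set $G=c=1$, and angular brackets on indices denote the symmetric trace-free part.

## II. Tidal response and energy balance

### A. Notation

We consider dissipation in body $A$, whose companion is $B$. At linear order in dissipation the contributions of the two bodies add. We write

$$M=M_A+M_B,\quad X=M_A/M,\quad Y=1-X,\quad \eta=XY,\quad x=v^2=(M\Omega)^{2/3},$$

where $\Omega$ is the orbital angular frequency. The harmonic-coordinate separation is $r$, and $\gamma=M/r$. The proper time of $A$ is $s$, its redshift is $z=ds/dt$, and its spin along the orbital axis is $S_A$.

The tensors $\mathcal E_{ab}=R_{a0b0}$ and $\mathcal B_{ab}=R^*_{a0b0}$ are the regularized tidal quadrupoles on the worldline of $A$. The octupoles $\mathcal E_{abc}$ and $\mathcal B_{abc}$ are the symmetric trace-free parts of $R_{a0b0;c}$ and $R^*_{a0b0;c}$. Frame indices 1, 2 and 3 denote the directions of the separation, the motion and the orbital axis. Dots on tidal moments are derivatives with respect to $s$ in a parallel-transported frame.

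### B. Internal dynamics and tidal response

Like HRY, we assume that the response of the body has a low-frequency expansion with constant coefficients. We take the body to be spherical and parity invariant, and to retain the energy it absorbs. We also assume that a static tide produces no heat and that no closed cycle of the tide extracts energy from the body. Up to total derivatives, the heating rate is then at least quadratic in time derivatives. A term linear in them would change sign when a slow cycle is reversed.

An electric moment of order $\ell$ scales as $x^{\ell+1}$, a magnetic one as $x^{\ell+3/2}$, and a time derivative as $x^{3/2}$. The scalars that contribute below order $x^{13}$ are therefore

$$\begin{aligned}\frac{dM_A}{ds}={}&\frac{M_A^6}{2}\left[\Xi\,\dot{\mathcal E}_{ab}\dot{\mathcal E}_{ab}+\Xi^{B}\dot{\mathcal B}_{ab}\dot{\mathcal B}_{ab}\right]\\&+\frac{M_A^8}{2}\left[\Xi^{E3}\dot{\mathcal E}_{abc}\dot{\mathcal E}_{abc}+\Xi^{B3}\dot{\mathcal B}_{abc}\dot{\mathcal B}_{abc}+\Xi^{D}\ddot{\mathcal E}_{ab}\ddot{\mathcal E}_{ab}+\Xi^{C}\dot{\mathcal E}_{ab}\dot{\mathcal E}_{bc}\mathcal E_{ca}\right].\end{aligned}\tag{1}$$

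The coefficient $\Xi$ is the dissipative tidal deformability of HRY. In the phase, $\Xi$ enters at 4PN order, $\Xi^B$ at 5PN, $\Xi^{E3}$ at 6PN, and the other three at 7PN. We work to linear order in these coefficients and drop their products with conservative Love numbers.

At relative 3PN order the regularized $\mathcal E_{ab}$ can be redefined by adding multiples of $M_A^2\ddot{\mathcal E}_{ab}$ and $M_A^2\mathcal E_{c\langle a}\mathcal E_{b\rangle c}$. This only shifts $\Xi^D$ and $\Xi^C$. We fix the first freedom in Appendix A, by defining $\Xi^D$ through linear perturbations of the isolated body. We fix the second by using dimensional regularization.

On a circular orbit the tidal field rotates rigidly. Let $\Omega_A$ be the precession frequency of a gyroscope carried by $A$. Relative to that gyroscope, the field rotates at the proper rate $\omega=(\Omega-\Omega_A)/z$. The power delivered to the body is the induced multipoles contracted with the time derivative of the field. The torque is the same contraction with the azimuthal derivative. Since $\partial_s=\omega\,\partial_\varphi$ on the field,

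$$\frac{dM_A}{ds}=\omega\,\frac{dS_A}{ds}.\tag{2}$$

### C. Energy-balance relationship

Let $E$ and $J$ be the total energy and angular momentum, including the rest masses and spins. In terms of the free energy $\mathscr F=E-\Omega J$, the first law [14] reads

$$d\mathscr F=-J\,d\Omega+\sum_A\left(z\,dM_A-z\,\omega\,dS_A\right).\tag{3}$$

The point-particle and spin-orbit binding energies [19] give

$$\begin{aligned}\mathscr F\big|_{S=0}&=M-M\eta\left[\tfrac32x+\tfrac{9+\eta}{8}x^2+\tfrac{81-57\eta+\eta^2}{48}x^3\right],\\ \frac{\Omega_A}{\Omega}&=Y\left[\tfrac{3+X}{2}x+\tfrac{27+15X+29X^2+X^3}{24}x^2+\tfrac{81-225X+318X^2+134X^3+17X^4-X^5}{48}x^3\right].\end{aligned}\tag{4}$$

Differentiating $\mathscr F$ with respect to $M_A$ at fixed $\Omega$, and defining $\hat\omega=\omega/\Omega$, we find

$$\begin{aligned}z&=1-Y\left[\tfrac{3-X}{2}x+\tfrac{27+15X-11X^2+5X^3}{24}x^2+\tfrac{27-11X+58X^2-22X^3+3X^4-X^5}{16}x^3\right],\\ \hat\omega&=1-\eta x+\eta\left(-\tfrac32+\tfrac{\eta}{3}\right)x^2+\eta\left(\tfrac58+X-5X^2\right)x^3 .\end{aligned}\tag{5}$$

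Internal dissipation does not change $J$. Hence $dJ/dt=-F/\Omega$, where $F$ is the luminosity at infinity. Equation (3) implies

$$\frac{\partial E}{\partial\Omega}=\Omega\frac{\partial J}{\partial\Omega},\qquad \frac{\partial J}{\partial M_A}=-\frac{\partial z}{\partial\Omega},\qquad \frac{\partial J}{\partial S_A}=\frac{\partial (z\omega)}{\partial\Omega}.\tag{6}$$

We expand $dJ/dt$ by the chain rule and use Eq. (2). The terms containing $\partial z/\partial\Omega$ cancel, which leaves

$$\frac{\partial E}{\partial\Omega}\frac{d\Omega}{dt}=-F-\sum_A\Omega\,z\,\frac{\partial\omega}{\partial\Omega}\,\frac{dS_A}{dt}.\tag{7}$$

All quantities here are evaluated at the current masses and spins.

Equation (7) uses the values of $J$ and $F$ for bodies without dissipative multipoles, so we must check that this is accurate enough. Time reversal combined with $\varphi\to-\varphi$ maps a circular orbit to itself. It preserves $J$ and $F$ and reverses every dissipative effect. The dissipative multipoles have relative size $v^{13}$ and are a quarter cycle out of phase with the orbital ones. They can therefore change $J$ or $F$ only together with a second time-odd effect. The earliest candidate is the $O(v^3)$ tail, so the error is at most $O(v^{16})$, which is 8PN order.

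For the same reason, the radiation-reaction part of the tidal field does not change the heating rate below relative 4PN order. Finally, the dissipative multipoles shift the phase of the emitted wave by $O(v^{13})$ radians, whereas we keep terms through $O(v^{10})$.

## III. Tidal moments and torque

We define amplitudes that equal unity at leading order:

$$\begin{gathered}\mathcal E_{33}=Y\Omega^2e_0,\qquad \mathcal E_{22}-\mathcal E_{11}=3Y\Omega^2e_2,\qquad |\mathcal B_{13}|=3Y\Omega^2v\,b,\\ |\mathcal E_{111}-3\mathcal E_{122}|=15Y\Omega^2\frac{x}{M}\,o_3,\qquad |\mathcal E_{133}|=3Y\Omega^2\frac{x}{M}\,o_1 .\end{gathered}\tag{8}$$

The subscripts on $e$ and $o$ give the azimuthal number $m$, and $b$ has $m=1$. We need $e_2$ to 3PN order, $b$ to 2PN order, and $o_{1,3}$ to 1PN order. It is useful to introduce $d=(e_0-e_2)/(2x)$, for which $\mathcal E_{22}-\mathcal E_{33}=-3Y\Omega^2x\,d$.

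### A. Dependence on the masses

Consider the harmonic-gauge PN iteration, with accelerations eliminated using the equations of motion. Through 3PN order, a conservative tidal moment is $M_B/r^{\ell+1}$ times a polynomial in $M_A/r$, $M_B/r$, the unit separation $\mathbf n$ and the velocities. A factor $\ln r$ may appear at 3PN order. The overall factor $M_B$ is present because the field of an isolated body has no regular part.

This construction is Poincaré covariant, and the quantities in Eq. (8) are scalars. We may therefore evaluate them in the frame where $A$ is momentarily at rest. The boost to this frame is orthogonal to $\mathbf n$, so it preserves both $r$ and the simultaneity of the two positions. Body $B$ then has a velocity $\mathbf V$ orthogonal to $\mathbf n$.

Velocity addition gives $V=r\Omega/(1+\eta r^2\Omega^2)$ to relative 2PN order. With the 2PN Kepler law [19],

$$\begin{aligned}\gamma/x&=1+\left(1-\tfrac{\eta}{3}\right)x+\left(1-\tfrac{65}{12}\eta\right)x^2,\\ V/v&=1-\left(1+\tfrac23\eta\right)x+\left(\tfrac{31}{4}\eta+\tfrac19\eta^2\right)x^2 .\end{aligned}\tag{9}$$

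Equivalently, $V^2=\gamma-(3+\eta)\gamma^2+(6+\tfrac{89}{4}\eta)\gamma^3$, which is itself a polynomial in $M_A/r$ and $M_B/r$.

In this frame $\mathcal E_{ab}$ is a combination of $n_{\langle a}n_{b\rangle}$ and $V_{\langle a}V_{b\rangle}$. Only the second tensor contributes to $\mathcal E_{22}-\mathcal E_{33}$, so that difference contains a factor $V^2$. Similarly, $\mathcal B_{ab}$ is proportional to $n_{(a}(\mathbf n\times\mathbf V)_{b)}$. Hence

$$e_0=\frac{\gamma^3}{x^3}P_0,\qquad d=\frac{\gamma^3V^2}{x^4}P_d,\qquad b=\frac{\gamma^3V}{x^3v}P_b,\qquad o_m=\frac{\gamma^4}{x^4}P_m .\tag{10}$$

Each $P$ is a series $1+\sum_k p_k(X)\gamma^k$ in which $p_k$ is a polynomial of degree at most $k$. Through $\gamma^2$, it is determined by its value at $X=0$, its slope at $X=0$ and its value at $X=1$.

### B. Extreme mass ratios

At $X=0$, body $A$ follows a Schwarzschild geodesic, and [17,20]

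$$\begin{gathered}e_0=d=\frac1{1-3x},\qquad b=\frac{\sqrt{1-2x}}{1-3x},\\ o_3=(1-2x)\,b,\qquad o_1=\left(1-\tfrac23x\right)b .\end{gathered}\tag{11}$$

Let $q=M_A/M_B$ and $y=(M_B\Omega)^{2/3}$. The self-force corrections at fixed $y$ are [17,20]

$$\begin{aligned}M_B^2\,\delta\mathcal E_{11}&=q\left[2y^3+2y^4-\tfrac{19}{4}y^5+\left(\tfrac{227}{3}-\tfrac{593}{256}\pi^2\right)y^6\right],\\ M_B^2\,\delta\mathcal E_{33}&=-q\left[y^3+\tfrac32y^4+\tfrac{23}{8}y^5+\left(\tfrac{2593}{48}-\tfrac{1249}{1024}\pi^2\right)y^6\right],\\ M_B^2\,\delta|\mathcal B_{13}|&=-q\left[2y^{7/2}+3y^{9/2}+\tfrac{59}{4}y^{11/2}\right].\end{aligned}$$

To first order, $X=q$ and $x=y(1+2q/3)$. Using also the tracelessness of $\mathcal E_{ab}$, the slopes at $X=0$ are

$$\begin{aligned}\partial_Xe_0&=-\tfrac12x-\tfrac{47}{8}x^2-\left(\tfrac{3889}{48}-\tfrac{1249}{1024}\pi^2\right)x^3,\\ \partial_Xd&=-\tfrac92x-\left(\tfrac{475}{24}-\tfrac{21}{512}\pi^2\right)x^2,\\ \partial_Xb&=-x-\tfrac{103}{12}x^2 .\end{aligned}\tag{12}$$

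At $X=1$, the companion is a linear perturbation of the exterior of $A$. Appendix A shows that

$$\begin{aligned}e_0&=1+\tfrac72x+\tfrac{561}{56}x^2+\tfrac{3049}{112}x^3,\\ e_2&=1+\tfrac32x+\tfrac{1403}{168}x^2+\left(\tfrac{5473}{5040}-\tfrac{856}{105}\ln x\right)x^3,\\ b&=1+\tfrac83x+\tfrac{152}{21}x^2,\qquad o_3=1+3x,\qquad o_1=1+\tfrac{13}{3}x .\end{aligned}\tag{13}$$

The logarithm is $\ln(M_A/r)$, because $M_A$ is the scale at which we define $\Xi^D$. For general masses it becomes $\ln(X\gamma)$.

### C. Arbitrary mass ratio

Inserting Eqs. (11)–(13) into Eq. (10) gives

$$\begin{aligned}P_0&=1+\tfrac12X\gamma+\left(3+\tfrac{83}{8}X-\tfrac{159}{14}X^2\right)\gamma^2,\\ P_d&=1+\left(2-\tfrac{13}{6}X\right)\gamma+\left[4-\tfrac{161}{24}X+\tfrac{19039}{1260}X^2+\tfrac{21}{512}\pi^2\eta+\tfrac{428}{105}X^2\ln(X\gamma)\right]\gamma^2,\\ P_b&=1+\tfrac23X\gamma+\left(\tfrac52+\tfrac{11}{12}X-\tfrac{33}{28}X^2\right)\gamma^2,\\ P_3&=1+(3X-4)\gamma,\qquad P_1=1+\left(3X-\tfrac83\right)\gamma .\end{aligned}\tag{14}$$

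The cubic polynomial $p_3$ in $P_0$ needs one more condition, which the spin-induced quadrupole supplies. A quadrupole with constant $\kappa$ couples to $\mathcal E_{33}$ and changes the free energy by $\delta\mathscr F=-\kappa S_A^2z\,\mathcal E_{33}/(2M_A)$. Write $ze_0=\sum_n c_nx^n$. Then $E=\mathscr F-\Omega\,\partial_\Omega\mathscr F$ contains the term $3c_3\kappa S_A^2Yx^6/(2M_AM^2)$. This term has been computed in dimensional regularization [21]. Equation (16) of Kim, Levi and Yin reads, in our notation,

$$\tfrac32c_3=\tfrac{405}{32}-\left(\tfrac{2389}{32}-\tfrac{3747}{2048}\pi^2\right)\eta-\tfrac{555}{56}\eta^2+\tfrac{21}{32}\eta^3+X^2\left(\tfrac{789}{28}-\tfrac{156}{7}\eta+\tfrac58\eta^2\right).\tag{15}$$

Dividing by $z$, we obtain

$$\begin{aligned}e_0={}&1+\left(3-\tfrac12X+X^2\right)x+\left(9-\tfrac{47}{8}X+\tfrac{551}{84}X^2+\tfrac13X^4\right)x^2\\&+\left(27-\tfrac{3889}{48}X+\tfrac{1900}{21}X^2-\tfrac{3397}{168}X^3+\tfrac{895}{84}X^4+\tfrac13X^5+\tfrac{1249}{1024}\pi^2\eta\right)x^3 .\end{aligned}\tag{16}$$

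The remaining amplitudes follow from Eqs. (10) and (14), with $e_2=e_0-2xd$:

$$\begin{aligned}e_2={}&1+\left(1-\tfrac12X+X^2\right)x+\left(3+\tfrac{25}{8}X+\tfrac{53}{28}X^2+\tfrac13X^4\right)x^2\\&+\left(9-\tfrac{663}{16}X+\tfrac{398}{15}X^2+\tfrac{337}{504}X^3+\tfrac{503}{84}X^4+\tfrac13X^5+\tfrac12L\right)x^3,\\ b={}&1+\left(2-X+\tfrac53X^2\right)x+\left(\tfrac{11}{2}-\tfrac{103}{12}X+\tfrac{2545}{252}X^2-\tfrac89X^3+\tfrac{10}{9}X^4\right)x^2,\\ o_3={}&1+\left(\tfrac53X+\tfrac43X^2\right)x,\qquad o_1=o_3+\tfrac43x,\end{aligned}\tag{17}$$

where

$$L=\tfrac{1165}{512}\pi^2\eta-\tfrac{1712}{105}X^2\ln(Xx).$$

### D. Heating rate and torque

For moments rotating at the rate $\omega$, the scalars in Eq. (1) are

$$\begin{gathered}\dot{\mathcal E}_{ab}^2=2\omega^2(\mathcal E_{22}-\mathcal E_{11})^2,\qquad \dot{\mathcal B}_{ab}^2=2\omega^2\mathcal B_{13}^2,\qquad \ddot{\mathcal E}_{ab}^2=4\omega^2\dot{\mathcal E}_{ab}^2,\\ \dot{\mathcal E}_{abc}^2=\omega^2\left[\tfrac94(\mathcal E_{111}-3\mathcal E_{122})^2+\tfrac{15}{4}\mathcal E_{133}^2\right],\qquad \dot{\mathcal E}_{ab}\dot{\mathcal E}_{bc}\mathcal E_{ca}=-\tfrac12\mathcal E_{33}\dot{\mathcal E}_{ab}^2 .\end{gathered}$$

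The magnetic octupole is needed only at leading order. Up to a sign, the gradient of $6M_Br^{-3}n_{(a}(\mathbf n\times\mathbf V)_{b)}$ gives $\mathcal B_{abc}=30M_Br^{-4}n_{\langle a}n_b(\mathbf n\times\mathbf V)_{c\rangle}$. Therefore $\dot{\mathcal B}_{abc}^2=600\,\omega^2M_B^2V^2/r^8$.

The heating rate is then

$$\begin{gathered}\frac{dM_A}{ds}=9X^6Y^2x^9\,\hat\omega^2\mathcal A,\\ \mathcal A=\Xi\,e_2^2+\Xi^Bx\,b^2+\tfrac{15}{8}\Xi^{E3}X^2x^2\left(15o_3^2+o_1^2\right)+\Xi^*X^2x^3,\end{gathered}\tag{18}$$

where

$$\Xi^*=\tfrac{100}{3}\Xi^{B3}+4\Xi^D-\tfrac12Y\,\Xi^C .$$

By Eq. (2), the torque is $dS_A/dt=9X^6Y^2x^9\,\mathcal T/\Omega$ with $\mathcal T=z\hat\omega\mathcal A$. Explicitly,

$$\begin{aligned}\mathcal T={}&\Xi\Big[1+\left(\tfrac12+\tfrac52X^2\right)x+\left(\tfrac{23}{8}+\tfrac{37}{4}X+\tfrac{103}{42}X^2+\tfrac53X^3+\tfrac{65}{24}X^4\right)x^2\\&\quad+\left(\tfrac{153}{16}-72X+\tfrac{24749}{560}X^2+\tfrac{11897}{504}X^3+\tfrac{1807}{112}X^4+\tfrac{25}{6}X^5+\tfrac{25}{16}X^6+L\right)x^3\Big]\\&+\Xi^Bx\Big[1+\left(\tfrac52-X+\tfrac{23}{6}X^2\right)x+\left(\tfrac{63}{8}-\tfrac{41}{3}X+\tfrac{5615}{252}X^2-\tfrac{29}{18}X^3+\tfrac{161}{24}X^4\right)x^2\Big]\\&+30\,\Xi^{E3}X^2x^2\Big[1+\left(-\tfrac43+\tfrac{13}{3}X+\tfrac{19}{6}X^2\right)x\Big]+\Xi^*X^2x^3+O(x^4\ln x).\end{aligned}\tag{19}$$

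## IV. Gravitational-wave phase for a circular orbit

Let $T=dt/d\Omega$. Without dissipation, and with vanishing spins,

$$T_0=-\frac{\partial E/\partial\Omega}{F}=T_N\hat T,\qquad T_N=\frac{5M^2}{96\eta v^{11}},\qquad F=\frac{32}{5}\eta^2v^{10}\hat F .\tag{20}$$

The series $\hat T=\sum_n t_nv^n$ and $\hat T/\hat F=\sum_n\rho_nv^n$ are listed in Appendix B.

From here on, the masses denote their values in the remote past, when the spins vanish. The changes accumulated since then follow by integrating Eqs. (18) and (19) with $dt=T_0\,d\Omega$:

$$\delta M_A=\frac{45}{32}\eta MX^4\int_0^vv^9\,\hat\omega\,\mathcal T\,\hat T\,dv,\qquad \delta S_A=\frac{45}{32}\eta M^2X^4\int_0^vv^6\,\mathcal T\,\hat T\,dv .\tag{21}$$

The mass change is $O(v^{10})$. The spin is $O(v^7)$ and acts through the $O(v^3)$ spin-orbit coupling. Both therefore affect the phase at 5PN order. We parametrize their effect on $T_0$, at fixed $\Omega$, by

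$$\frac{\partial T_0}{\partial M_A}=-\frac{Y\,T_N}{\eta M}\,\mu(v),\qquad \frac{\partial T_0}{\partial S_A}=\frac{Y\,T_N}{\eta M^2}\,v^3\sigma(v).\tag{22}$$

The $n$th term of $T_0$ is proportional to $M^{(n-5)/3}t_n(\eta)/\eta$, and $M\,\partial\eta/\partial M_A=Y(1-2X)$. The coefficient of $v^n$ in $\mu$ is therefore

$$\mu_n=\tfrac{5-n}{3}X\,t_n+(1-2X)\left(t_n-\eta\,\frac{dt_n}{d\eta}\right).$$

The series $\sigma$ follows from the known spin-orbit energy and flux and is listed in Appendix B.

Linearizing Eq. (7) in the dissipation now gives

$$\begin{gathered}T=T_N\Big[\hat T-\frac{45}{32}\sum_AX^4v^8\,\tau(v)\Big],\\ \tau=z\frac{\partial\omega}{\partial\Omega}\,\mathcal T\,\frac{\hat T}{\hat F}+Y\left[\frac{\mu}{v^{8}}\int_0^vv^9\,\hat\omega\,\mathcal T\,\hat T\,dv-\frac{\sigma}{v^{5}}\int_0^vv^6\,\mathcal T\,\hat T\,dv\right].\end{gathered}\tag{23}$$

The first term of $\tau$ is the instantaneous effect of the torque. The bracket contains the effects of the accumulated mass and spin. We write $\tau=\Xi+\sum_{k\ge2}\tau_kv^k$.

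In the stationary phase approximation, the Fourier phase of the dominant mode obeys $d^2\Psi/d\Omega^2=2T$. Here $\Omega=\pi f$, so $v=(\pi Mf)^{1/3}$. We integrate twice and absorb the terms constant and linear in $f$ into the phase and time of coalescence. The dissipative phase is

$$\boxed{\begin{aligned}\Psi_{\rm diss}=-\frac{135\,v^3}{4096\,\eta}\sum_AX^4\bigg\{&\frac{40}{3}\,\Xi\ln v+\sum_{k=2}^{7}\frac{40\,\tau_k}{k(k+3)}\,v^k\\&-\frac{34240}{5103}(1-X^2)\,\Xi\,v^6+O(v^8\ln v)\bigg\}.\end{aligned}}\tag{24}$$

In the sum, $X$ and the dissipation coefficients are those of body $A$. The term in $v^k$ has PN order $4+k/2$. The last explicit term comes from integrating the logarithm in $\tau_6$.

Expanding Eq. (23), we find

$$\tau_k=\Xi\,\alpha_k+\Xi^B\beta_k+30X^2\,\Xi^{E3}\epsilon_k+X^2\,\Xi^*\delta_{k6}.\tag{25}$$

The electric quadrupole coefficients are

$$\begin{aligned}\alpha_2={}&\tfrac{3469}{840}+\tfrac{883}{140}X-\tfrac{53}{35}X^2,\\ \alpha_3={}&-8\pi,\\ \alpha_4={}&\tfrac{13235273}{725760}+\tfrac{37226137}{1270080}X+\tfrac{693149}{25920}X^2-\tfrac{2977}{315}X^3+\tfrac{1703}{945}X^4,\\ \alpha_5={}&-\pi\left(\tfrac{122783}{3120}+\tfrac{44281}{1820}X+\tfrac{71033}{5460}X^2\right),\\ \alpha_6={}&-\tfrac{72784205939}{558835200}+\tfrac{816823562917}{2347107840}X-\tfrac{739221169769}{4694215680}X^2+\tfrac{2340549361}{18627840}X^3\\&-\tfrac{92408089}{2540160}X^4+\tfrac{40143}{3520}X^5-\tfrac{45363}{24640}X^6+\left(\tfrac{112}{3}-\tfrac{4083}{512}\eta\right)\pi^2\\&+\tfrac{3424}{105}\left[\gamma_E+\ln(4v)\right]-\tfrac{1712}{105}X^2\ln(Xv^2),\\ \alpha_7={}&-\pi\left(\tfrac{22707876883}{132088320}+\tfrac{23834257493}{132088320}X+\tfrac{1091650583}{7338240}X^2+\tfrac{283405279}{3669120}X^3-\tfrac{18265771}{5503680}X^4\right),\end{aligned}\tag{26}$$

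where $\gamma_E$ is Euler's constant. The nonzero magnetic quadrupole and electric octupole coefficients are

$$\begin{aligned}\beta_2&=1,\qquad \beta_4=\tfrac{3181}{504}+\tfrac{565}{108}X-\tfrac{31}{108}X^2,\qquad \beta_5=-8\pi,\\ \beta_6&=\tfrac{363741545}{11176704}+\tfrac{41996695}{2794176}X+\tfrac{100172417}{2794176}X^2-\tfrac{1031}{1584}X^3+\tfrac{197}{616}X^4,\\ \beta_7&=-\pi\left(\tfrac{853537}{15120}+\tfrac{4309}{270}X+\tfrac{459}{20}X^2\right),\\ \epsilon_4&=1,\qquad \epsilon_6=\tfrac{1597}{616}+\tfrac{9719}{924}X-\tfrac{236}{231}X^2,\qquad \epsilon_7=-8\pi .\end{aligned}\tag{27}$$

Only the $X^2$ and $X^3$ terms of $\alpha_6$ depend on the scheme chosen in Sec. II B. That dependence cancels against the dependence of $\Xi^D$ and $\Xi^C$.

## V. Checks and comparison with earlier work

### A. Consistency checks

The mass dependence in Eq. (10) is overdetermined. At order $\gamma$, each of $P_0$, $P_d$ and $P_b$ has two coefficients and satisfies three conditions.

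The $x^3$ term of Eq. (16) could have had seven independent coefficients, and six of them are predicted without Eq. (15). Its value and slope at $X=0$, and its value at $X=1$, agree with Eqs. (11)–(13). Its $X^4$, $X^5$ and $X^6$ coefficients agree with Eq. (10) when the 3PN Kepler law [19] is used.

Our amplitudes also reproduce the invariants computed directly from the 2PN metric by Bini, Damour and Faye [22], quoted as Eqs. (2.8) and (2.9) of [17]. For example, the $X$-dependent part of the $x^2$ coefficient of $\tfrac14e_0^2+\tfrac34e_2^2$ is

$$\tfrac14X+\tfrac{787}{84}X^2-X^3+\tfrac53X^4,$$

as found there.

### B. Black holes

For a Schwarzschild black hole, $\Xi=\Xi^B=32/45$ and $\Xi^{E3}=\Xi^{B3}=32/4725$ in our normalization [23]. Appendix A gives

$$\Xi^D=\frac{32}{45}\left(\frac43\pi^2-\frac{428}{105}\ln2+\frac{177976}{11025}\right).\tag{28}$$

The coefficient $\Xi^C$ drops out as $X\to1$, and Eq. (18) becomes

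$$\frac{dM_A}{dt}=\frac{32}{5}Y^2x^9\left[1+4x+\frac{172}{7}x^2+\left(\frac{1272989}{11025}+\frac{16}{3}\pi^2-\frac{1712}{105}\ln(2x)\right)x^3\right].\tag{29}$$

This is exactly the test-mass horizon flux of [11], which was not an input to our calculation. Its $x^3$ term combines five of the six terms in Eq. (1).

For comparable masses, Eq. (18) gives $dM_A/ds=\tfrac{32}{5}X^6Y^2\gamma^9[1-(6-X^2)\gamma]$ at 1PN order. This agrees with Taylor and Poisson [9].

### C. The next-to-leading term

The leading term of Eq. (24) agrees with [2,7]. At the next order, the phase of HRY corresponds to $\alpha_2^{\rm HRY}=(1415+280X-196X^2)/168$, so

$$\alpha_2-\alpha_2^{\rm HRY}=-Y\left(\tfrac{111}{140}+\tfrac{17}{35}X\right)-Y\left(\tfrac72-\tfrac56X\right).\tag{30}$$

The two results agree only at $X=1$. The first term in Eq. (30) is the effect of Eq. (21), which is absent from [7] because the phase integral there is taken at constant masses and zero spins. The second term is a difference in the instantaneous balance law.

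We can confirm our instantaneous term without the first law. Energy conservation requires the binding energy $E_b=E-M$ to obey $dE_b/dt=-F-dM_A/dt$. The $\Xi$ part of $dM_A/dt$ has the 1PN factor $1+(\tfrac12-X+\tfrac72X^2)x$. At fixed $\Omega$,

$$\frac{\partial E_b}{\partial M_A}=-\frac{Y}{2}\left(1-\frac X3\right)x,\qquad \frac1\Omega\frac{\partial E_b}{\partial S_A}=-Y\left(1+\frac X3\right)x .$$

The sum of these three 1PN contributions is $-1+\tfrac13X+\tfrac{11}{3}X^2$, which is the 1PN coefficient of $z\,(\partial\omega/\partial\Omega)\,\mathcal T/\Xi$.

HRY have $\tfrac52-4X+\tfrac92X^2$ instead. Their internal flux has the 1PN coefficient $2-2X+3X^2$, which differs from that of $dM_A/dt$. In addition, their derivatives of the energy correspond to fixed separation and velocity rather than fixed frequency.

### D. Size of the corrections

For identical bodies, the part of Eq. (24) proportional to $\Xi$ is

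$$\begin{aligned}\Psi_{\rm diss}\simeq-\frac{135}{8192}\,\Xi\,v^3\big[&13.33\ln v+27.62v^2-55.85v^3+55.01v^4-172.07v^5\\&+(316.30+18.12\ln v)v^6-554.31v^7\big].\end{aligned}\tag{31}$$

The model of HRY stops at $v^2$, with coefficient $35.86$.

Take $v=0.35$, which is about 1 kHz for $M=2.7M_\odot$. The six corrections in the bracket are then $3.38$, $-2.39$, $0.83$, $-0.90$, $0.55$ and $-0.36$. They sum to $1.10$, compared with $4.39$ for HRY. For $\Xi=10^3$, close to the bound obtained in [7], the two phases differ by about 2.3 radians. Part of this difference would be absorbed by other parameters in a fit. The series alternates and converges slowly at this frequency.

## VI. Conclusions

We have calculated the tidal heating rate and torque of a non-spinning body to relative 3PN order, Eqs. (18) and (19), and the dissipative gravitational-wave phase through 7.5PN order, Eqs. (24)–(27). The results hold for any mass ratio and are linear in the six coefficients of Eq. (1). They extend the phase of [7] by two and a half PN orders and correct its last term.

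For black holes, the phase has no free parameter through 6.5PN order, and none at 7.5PN order. The 7PN term contains the cubic coefficient $\Xi^C$, which we have not calculated. Finding it requires a second-order perturbative calculation for a single black hole, matched in dimensional regularization.

We have not repeated the analysis of GW170817. Since Eq. (31) differs appreciably from the model used there, the bounds on $\Xi$ should be recomputed. For neutron stars it will also matter that the dissipation coefficients can depend on temperature and need not follow a low-frequency expansion. Equation (23) applies to any small torque $\mathcal T(v)$ for which its integrals converge, so it can accommodate these effects.

## Appendix A: The limit $X\to1$

Set $M_A=1$. In this appendix $r$ is the Schwarzschild radius, $u=1/r$, $\Delta=1-2u$, and $dr_*=dr/\Delta$. The mode frequency is $\varpi=m\Omega$, and $\zeta=\varpi^2r^2$.

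The conservative Green function is symmetric. The tidal moment that $B$ produces at $A$ is therefore proportional to the coupling $\tfrac12M_B\int h_{\mu\nu}u^\mu u^\nu ds_B$ of $B$ to the field of a unit multipole on $A$. That field is the solution that decays in the near zone.

**Radial solutions.** The Regge–Wheeler equation is

$$(\Delta\psi')'+\left[\frac{\varpi^2}{\Delta}-\frac{\ell(\ell+1)}{r^2}+\frac{6}{r^3}\right]\psi=0 .$$

We substitute $\psi_-=r^{-\ell}\sum_{k,j}c_{kj}\zeta^ku^j$ with $c_{00}=1$. With $n=\ell+j-2k$, the coefficients satisfy

$$[n(n+1)-\ell(\ell+1)]\,c_{kj}=2(n^2-4)\,c_{k,j-1}-\sum_{i=0}^j2^ic_{k-1,j-i}.$$

For $\ell=2$, the left side vanishes at $(k,j)=(1,2)$, which forces a logarithm. We set the constant that accompanies this logarithm to zero. This choice is our scheme. Then

$$\begin{aligned}r^2\psi_-={}&1+\tfrac53u+\tfrac16\zeta+\tfrac{20}{7}u^2+\tfrac76\zeta u+\tfrac1{24}\zeta^2\\&+5u^3+\tfrac{214}{105}\zeta u^2\ln r+\tfrac7{24}\zeta^2u-\tfrac1{144}\zeta^3+\dots\end{aligned}\tag{A1}$$

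The next resonance, at $(k,j)=(3,1)$, is of 4PN order. For $\ell=3$, we have $r^3\psi_-=1+3u+\zeta/10+\dots$.

**Amplitudes.** For even parity, let $p=(\ell-1)(\ell+2)/2$. The Zerilli function and the Regge–Wheeler-gauge metric functions are [24]

$$\begin{gathered}Z=\left[p(p+1)+\frac{9\Delta}{r(pr+3)}\right]\psi+3\Delta\psi',\\ K=\Delta Z'+\frac{p(p+1)r^2+3pr+6}{r^2(pr+3)}Z,\qquad H=rK'-\left[(p+3u)Z\right]' .\end{gathered}$$

Normalizing the leading terms to unity, we find for $\ell=2$

$$\begin{aligned}r^3K={}&1+\tfrac52u+\tfrac12\zeta+\tfrac{36}{7}u^2+\tfrac{25}{12}\zeta u+\tfrac5{24}\zeta^2+\dots,\\ r^3H={}&1+3u-\tfrac12\zeta+\tfrac{50}{7}u^2-\tfrac43\zeta u+\tfrac1{24}\zeta^2+\tfrac{110}{7}u^3\\&+\left(\tfrac{214}{105}\ln r-\tfrac{419}{70}\right)\zeta u^2-\tfrac{19}{24}\zeta^2u-\tfrac{13}{144}\zeta^3+\dots\end{aligned}$$

For $\ell=3$, we find $r^4K=1+\dots$ and $r^4H=1+4u-\zeta/6+\dots$.

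The even-parity coupling involves $h_{tt}\propto\Delta H$ and $h_{\varphi\varphi}\propto r^2K$. The odd-parity coupling involves $h_{t\varphi}\propto\Delta(r\psi)'$. On the circular geodesic, $u=x$ and $\zeta=m^2x$, so

$$e_m\ \text{or}\ o_m=\frac{r^{\ell+1}\left[(1-2x)H+xK\right]}{\sqrt{1-3x}},\qquad b=-\frac{(1-2x)\,r^2(r\psi_-)'}{\sqrt{1-3x}} .\tag{A2}$$

Expanding these expressions gives Eq. (13).

**Definition of $\Xi^D$.** Let $Z$ be the exterior $\ell=2$ solution that satisfies the boundary conditions of the body, and let $\psi$ be the corresponding Regge–Wheeler function. Let $W$ denote a Wronskian with respect to $r_*$.

Inside the orbit, the perturbation is proportional to $e_2\,Z/W[Z,Z_-]$. The absorbed power is therefore proportional to $\varpi\,e_2^2\,{\rm Im}(Z\,\partial_{r_*}\bar Z)/|W[Z,Z_-]|^2$. The map $\psi\to Z$ multiplies Wronskians by $36+9\varpi^2$. Comparison with Eq. (1) gives

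$$\Xi+\Xi^D\varpi^2+\dots=\frac5{18}\,\frac{{\rm Im}(\psi\,\partial_{r_*}\bar\psi)}{\varpi\,(1+\varpi^2/4)\,|W[\psi,\psi_-]|^2}.\tag{A3}$$

The constant $5/18$ follows from the Newtonian limit. There, $\psi=r^3+a\,r^{-2}$ gives $H\propto r^2+\tfrac{a}{6}r^{-3}$, so that ${\rm Im}\,a=18\varpi\Xi$. Equation (A3) allows $\Xi^D$ to be extracted from a linear perturbation calculation for any stellar model.

**Black hole.** At the horizon $\psi\to e^{-i\varpi r_*}$, so $|W|^2$ is the horizon limit of $(\partial_{r_*}\psi_-)^2+\varpi^2\psi_-^2$. The static solution is

$$\psi_-=r^{-2}\sum_{j\ge0}\frac{5(2u)^j}{5+j}\ \longrightarrow\ -\frac54\left(\ln\Delta+\frac{25}{12}\right)\quad\text{as } r\to2 .$$

The function $w=\Delta(r^3\psi_-'-3r^2\psi_-)$ obeys $w'=-\varpi^2r^3\psi_-/\Delta$. We integrate this term by term and fix the constant from Eq. (A1). With harmonic numbers $h_j$, the result is

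$$w=-5+\varpi^2\left[-\frac{r^2}{2}-\frac{11r}{3}+\frac{28}{3}+\frac{214}{105}(1-5\ln r)+20\sum_{k\ge1}\frac{h_{k+7}-h_4}{k}(2u)^k\right].$$

As $r\to2$, we have $w\to8\,\partial_{r_*}\psi_-$, and the sum tends to

$$\tfrac12\ln^2\Delta+\tfrac{25}{12}\ln\Delta+\tfrac{\pi^2}{6}+\tfrac{726301}{176400}.$$

The terms in $\ln\Delta$ cancel in $|W|^2$, which leaves

$$|W|^{-2}=\tfrac{64}{25}\left[1+\varpi^2\left(\tfrac43\pi^2-\tfrac{428}{105}\ln2+\tfrac{722929}{44100}\right)\right].$$

Equation (A3) then gives $\Xi=32/45$ and Eq. (28).

## Appendix B: Values of $t_n$, $\rho_n$ and $\sigma_n$

These coefficients follow by series division from the 3PN energy, the 3.5PN flux and their spin-orbit corrections through 4PN order [19]. We have $t_0=\rho_0=1$ and $t_1=\rho_1=\sigma_1=0$. The others are

$$\begin{aligned}t_2&=\tfrac{743}{336}+\tfrac{11}{4}\eta,& t_3&=-4\pi,\\ t_4&=\tfrac{3058673}{1016064}+\tfrac{5429}{1008}\eta+\tfrac{617}{144}\eta^2,& t_5&=-\pi\left(\tfrac{7729}{672}-\tfrac{13}{8}\eta\right),\end{aligned}$$

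$$\begin{aligned}\rho_2={}&\tfrac{995}{168}+\tfrac{17}{3}\eta,\qquad \rho_3=-8\pi,\\ \rho_4={}&\tfrac{30400075}{1016064}+\tfrac{16999}{672}\eta+\tfrac{2477}{144}\eta^2,\qquad \rho_5=-\pi\left(\tfrac{17705}{336}+\tfrac{241}{12}\eta\right),\\ \rho_6={}&-\tfrac{182824003577}{2607897600}+\tfrac{763227989}{2032128}\eta+\tfrac{55121}{1344}\eta^2+\tfrac{1185}{32}\eta^3\\&+\left(\tfrac{112}{3}-\tfrac{41}{4}\eta\right)\pi^2+\tfrac{3424}{105}\left[\gamma_E+\ln(4v)\right],\\ \rho_7={}&-\pi\left(\tfrac{89867647}{338688}+\tfrac{641693}{6048}\eta+\tfrac{60157}{3024}\eta^2\right),\end{aligned}$$

$$\begin{aligned}\sigma_0={}&\tfrac{25}{4}+\tfrac{19}{6}X,\qquad \sigma_2=\tfrac{8349}{224}-\tfrac34\eta+X\left(\tfrac{319}{9}+\tfrac{17}{4}\eta\right),\qquad \sigma_3=-\pi\left(\tfrac{149}{6}+13X\right),\\ \sigma_4={}&\tfrac{34195607}{193536}-\tfrac{575285}{2688}\eta-\tfrac{947}{576}\eta^2+X\left(\tfrac{1437846757}{6096384}-\tfrac{91711}{12096}\eta+\tfrac{1069}{288}\eta^2\right),\\ \sigma_5={}&-\pi\left[\tfrac{647599}{4032}-\tfrac{51649}{672}\eta+X\left(\tfrac{307771}{2016}-\tfrac{3931}{336}\eta\right)\right].\end{aligned}$$

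The instantaneous factor in Eq. (23) is

$$\begin{aligned}z\frac{\partial\omega}{\partial\Omega}\mathcal T={}&\Xi\Big[1+\left(-1+\tfrac13X+\tfrac{11}{3}X^2\right)x+\left(1+\tfrac{107}{12}X-\tfrac{299}{252}X^2+\tfrac{40}{9}X^3+\tfrac{52}{9}X^4\right)x^2\\&\quad+\left(3-\tfrac{1771}{24}X+\tfrac{61973}{2520}X^2+\tfrac{3919}{126}X^3+\tfrac{681}{28}X^4+13X^5+5X^6+L\right)x^3\Big]\\&+\Xi^Bx\Big[1+\left(1-\tfrac23X+5X^2\right)x+\left(3-\tfrac{71}{6}X+\tfrac{261}{14}X^2+\tfrac49X^3+\tfrac{34}{3}X^4\right)x^2\Big]\\&+30\,\Xi^{E3}X^2x^2\Big[1+\left(-\tfrac{17}{6}+\tfrac{14}{3}X+\tfrac{13}{3}X^2\right)x\Big]+\Xi^*X^2x^3 .\end{aligned}$$
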